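\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\e}{{\dashv}}\newcommand{\Se}{\Sigma_{\dashv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qi}{Q_{\mathrm{in}}}\newcommand{\Qo}{Q_{\mathrm{out}}}
\newcommand{\val}{\mathrm{val}}\newcommand{\out}{\mathrm{out}}
\newcommand{\cost}{\mathrm{cost}}\newcommand{\dom}{\mathrm{dom}}
\newcommand{\In}{\mathsf{In}}\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\ExpT}{\textsc{ExpTime}}\newcommand{\ExpS}{\textsc{ExpSpace}}

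\title{The Exact Complexity of Resynchronized Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The resynchronized uniformization problem asks whether a word relation can be uniformized by a subsequential transducer whose interleavings of input and output lie in a given regular target language. Winter proved it decidable for automatic relations and targets of finite shiftlag, using a non-elementary algorithm.

We show that this problem is \Tower-complete, and we determine its complexity level by level. If the target allows $k$ output blocks after the lag has become large, the problem is \ExpT-complete for $k\le 1$ and $(k-1)$-\ExpS-complete for every $k\ge2$.

Our algorithm also decides the problem for deterministic rational relations and targets of finite shift. For arbitrary rational relations and such targets we prove undecidability, which answers a question left open by Winter and by L\"oding and Winter.
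\end{abstract}

\section{Introduction}

To uniformize a relation is to choose one image for each element of its domain. If the relation is a specification and the choice has to be made by a finite-state device that reads its input from left to right, this is a synthesis problem. For synchronous specifications and devices it was solved by B\"uchi and Landweber~\cite{BL}.

Over finite words the natural devices are subsequential transducers, which may postpone their output. Whether such a transducer exists is decidable for automatic relations and undecidable for rational relations~\cite{CL}. Decidability extends to deterministic rational and to finite-valued relations~\cite{FJLW}.

Winter~\cite{W} added a second parameter, a regular \emph{target} language that lists the permitted interleavings of input and output. Her main theorem states that the problem is decidable if both the language describing the relation (the \emph{source}) and the target have finite shiftlag. By a result of Figueira and Libkin~\cite{FL}, such sources describe exactly the automatic relations. Her algorithm abstracts words by trees of state transformations and is non-elementary. To our knowledge, it has remained unknown whether this cost is necessary.

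L\"oding and Winter~\cite{LW} showed that the hypothesis on the target cannot be dropped. They also proved decidability for rational relations when the whole input has to precede the output. The case of a rational relation and a given target of finite shift is raised in the conclusion of~\cite{W}, and it is the one open entry in the uniformization table of~\cite{LW}.

We determine the complexity of the problem in Winter's theorem. The relevant parameter is the number of output blocks that the target allows once the lag is large, which we call its \emph{rank}. From rank two on, each further block costs exactly one exponential. Our algorithm uses only that the automaton for the relation is deterministic, so it also covers relations that are not automatic. Finally, we settle the open case in the negative.

The upper bound is independent of the proof in~\cite{W}. It describes the amount of output needed from a given situation by distance automata, up to the equivalence used for cost functions~\cite{Col}. Distance automata were first applied to these problems in~\cite{LW}, for a single final output block. The lower bound uses Stockmeyer's nested counters~\cite{St}. Checking such counters by challenges in a game is a known technique for higher-order and multi-stack pushdown systems~\cite{CW,ABKS}. What is specific here is a protocol that descends one level of counters per output block. Exponential-time completeness for a related problem on infinite words is due to Klein and Zimmermann~\cite{KZ}.

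Sec.~\ref{sec:sync} introduces synchronizations and automata, and Sec.~\ref{sec:unif} states the results. The upper bound is proved in Sec.~\ref{sec:upper} and the main lower bound in Sec.~\ref{sec:lower}. The remaining proofs are in the appendix.

\section{Synchronizations of relations}\label{sec:sync}

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-\ExpS\ consists of the problems decidable in space $\exp_j(n^{O(1)})$. The class \Tower\ consists of those decidable in time $\exp_{e(n)}(1)$ for an elementary function $e$~\cite{Sch}. Hardness refers to elementary reductions for \Tower\ and to polynomial-time reductions otherwise.

\paragraph{Lag, shift and rank.}
The input alphabet $\Sigma$ and the output alphabet $\Gamma$ are disjoint, although one may be a copy of the other. As in~\cite{W}, inputs carry an endmarker $\e$. We put $\Se=\Sigma\cup\{\e\}$ and write $\sqsubseteq$ for the prefix order. The projections of a word $w\in(\Se\cup\Gamma)^*$ to $\Se$ and to $\Gamma$ are $\pi_{\mathrm{in}}(w)$ and $\pi_{\mathrm{out}}(w)$. A \emph{synchronization} is a word $w\in(\Sigma\cup\Gamma)^*\e\,\Gamma^*$. It describes the pair $\llbracket w\rrbracket=(x,y)$ with $x\e=\pi_{\mathrm{in}}(w)$ and $y=\pi_{\mathrm{out}}(w)$. The relations $\llbracket S\rrbracket$ described by regular sets $S$ of synchronizations are the \emph{rational} relations.

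The \emph{balance} of $w$ is $|\pi_{\mathrm{in}}(w)|-|\pi_{\mathrm{out}}(w)|$, and its \emph{lag} is the largest absolute balance of a prefix. A \emph{shift} is a place where $w$ changes between input and output letters. The \emph{shiftlag} of $w$ is the largest $n$ such that the absolute balance exceeds $n$ at $n$ consecutive shifts. A language has \emph{finite shift}, or \emph{finite shiftlag}, if the number of shifts, or the shiftlag, of its words is bounded~\cite{FL}. An \emph{output block} is a maximal non-empty factor of output letters.

\begin{definition}[Rank]
The \emph{rank} of a set $T$ of synchronizations is the least $k$ for which there is a $\gamma$ such that every word of $T$ has the form $w_1w_2$, where $w_1$ has lag at most $\gamma$ and $w_2$ has at most $k$ output blocks. It is infinite if there is no such $k$.
\end{definition}

\begin{lemma}\label{lem:rank}
Let $T$ be a set of synchronizations recognized by an NFA with $N$ states.
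\begin{enumerate}
\item $T$ has finite rank iff it has finite shiftlag. If its shiftlag is less than $n$, its rank is at most $\lceil n/2\rceil$.
\item If $T$ has finite rank $k$, then $k\le N$, and the definition of rank is satisfied with $\gamma=N$.
\end{enumerate}
\end{lemma}

\paragraph{Two-tape automata.}
A \emph{deterministic two-tape automaton} $\cA$ has a state set $Q=\Qi\uplus\Qo$, an initial state $q_0$, final states, and a transition function $\delta$ defined on $\Qi\times\Se$ and $\Qo\times(\Gamma\cup\{\$\})$. Here $\$$ marks the end of the output tape. The automaton accepts $(u,v)$ from $q$ if some path from $q$ to a final state is labeled by an interleaving of $u$ and $v$. It defines the \emph{deterministic rational} relation of all $(x,y)$ such that $(x\e,y\$)$ is accepted from $q_0$.

We call $\cA$ \emph{synchronous} if it alternates between the tapes, starting with the input, until it meets an endmarker, and then finishes the other tape. Synchronous automata define the \emph{automatic} relations. Up to polynomial translations they are the DFAs for canonical synchronizations on which the algorithm of~\cite{W} operates.

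For $w\in(\Se\cup\Gamma)^*$, run $\cA$ from $q_0$ on $(\pi_{\mathrm{in}}(w),\pi_{\mathrm{out}}(w))$ until it asks for a letter that is not there. The number of unread letters is the \emph{delay} of $w$. Appending a letter increases the delay by at most one. If $\cA$ is synchronous, the delay of a prefix of a synchronization is at most its absolute balance.

\paragraph{Distance automata.}
A \emph{distance automaton} is an NFA whose transitions have weight $0$ or $1$. For sets $I,F$ of states, $\cost(I,u,F)\in\mathbb N\cup\{\infty\}$ is the least total weight of a run on $u$ from $I$ to $F$. The automaton is \emph{limited} if the cost from its initial to its final states is bounded on the words it accepts. Limitedness was shown decidable by Hashiguchi~\cite{H}. We need two refinements.

For the second one, order the set $\{0,1,\omega,\infty\}$ as listed and multiply matrices over it by $(MM')_{ij}=\min_l\max(M_{il},M'_{lj})$. The \emph{stabilization} of an idempotent matrix $E$ is given by $E^\sharp_{ij}=\min_l\max(E_{il},(E_{ll})^\sharp,E_{lj})$, where $1^\sharp=\omega$ and $\sharp$ fixes the other three values. The matrix of a letter lists the least weights of its transitions, with $\infty$ where there is none.

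\begin{theorem}\label{thm:limited}
\leavevmode
\begin{enumerate}
\item Limitedness is decidable in polynomial space \emph{\cite{LP,K}}.
\item A distance automaton with initial states $I$ and final states $F$ is not limited iff the closure of its letter matrices under product and stabilization contains a matrix $M$ with $\min_{i\in I,f\in F}M_{if}=\omega$ \emph{\cite{L,Si}}.
\end{enumerate}
\end{theorem}

For functions $f,g$ into $\mathbb N\cup\{\infty\}$, write $f\approx g$ if they are bounded on the same subsets of their common domain. Equivalently, every bound on $f(x)$ implies a bound on $g(x)$ that does not depend on $x$, and conversely. Hence $\approx$ is preserved by sums, and by taking minima or suprema over some of the arguments.

We may use $\eps$-transitions. To remove them, close the initial sets under $\eps$-paths and attach $\eps$-paths to the preceding transition, giving the result weight $1$ if its weight was positive. This preserves the cost up to $\approx$.

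\section{Uniformization problems}\label{sec:unif}

We view synthesis as a game in which $\In$ (he) writes the input and $\Out$ (she) writes the output. A \emph{strategy} is a map $\sigma\colon\Se^*\to\Gamma^*$. Its \emph{play} on $a_1\cdots a_n$ is
\[
\sigma(\eps)\,a_1\,\sigma(a_1)\,a_2\,\sigma(a_1a_2)\cdots a_n\,\sigma(a_1\cdots a_n).
\]
A \emph{transducer} is a strategy computed by a deterministic finite automaton with an initial output and outputs on its transitions.

\begin{definition}[Resynchronized uniformization problem \cite{W}]
A \emph{$T$-controlled uniformizer} of $R$ is a transducer whose play $w$ on $x\e$ satisfies $w\in T$ and $\llbracket w\rrbracket\in R$, for every $x\in\dom(R)$. The \emph{resynchronized uniformization problem} asks whether a given rational relation $R$ has one, for a given regular set $T$ of synchronizations.
\end{definition}

This agrees with the formulation by sequential DFAs in~\cite{W}, because a transducer can be restricted to the regular set $\dom(R)$. Our main result is the following.

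\begin{theorem}\label{thm:main}
For sources and targets of finite shiftlag, the resynchronized uniformization problem is \Tower-complete. More precisely, let the relation be given by a synchronous automaton, and the target by a DFA whose language has rank at most $k$, with $k$ fixed. Then the problem is
\begin{enumerate}
\item \ExpT-complete for $k\in\{0,1\}$, and
\item $(k-1)$-\ExpS-complete for every $k\ge2$.
\end{enumerate}
In the second case, hardness holds for one fixed target whose words have at most $k$ output blocks.
\end{theorem}

The upper bounds are instances of a more general statement, in which lag is replaced by delay. Call $T$ \emph{$(\gamma,k)$-bounded for $\cA$} if every word of $T$ has the form $w_1w_2$, where all prefixes of $w_1$ have delay at most $\gamma$ and $w_2$ has at most $k$ output blocks.

\begin{theorem}\label{thm:upper}
Let a deterministic two-tape automaton $\cA$, numbers $\gamma$ and $k$ in unary, and a DFA for a target that is $(\gamma,k)$-bounded for $\cA$ be given. Then the resynchronized uniformization problem is in \Tower. For fixed $k$ it is in \ExpT\ if $k\le1$ and in $(k-1)$-\ExpS\ if $k\ge2$. If a uniformizer exists, it can be constructed.
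\end{theorem}

If $T$ has finite shift, then by pumping its words have no more output blocks than its DFA has states. With $k$ this number of states, $T$ is $(0,k)$-bounded for \emph{every} $\cA$. Thus the problem is decidable for deterministic rational relations and targets of finite shift. In this statement one can neither drop determinism nor replace finite shift by finite shiftlag.

\begin{theorem}\label{thm:undec}
The resynchronized uniformization problem is undecidable
\begin{enumerate}
\item for rational relations and the target $\Sigma\Gamma^*\Sigma^*\e$, which has finite shift;
\item for deterministic rational relations and the target $(\Sigma\Gamma)^*\e$, which has rank $0$.
\end{enumerate}
The first item also holds without endmarkers, as in \emph{\cite{LW}}, for the target $\Sigma\Gamma^*\Sigma^*$.
\end{theorem}

Table~\ref{tab} collects these results.

\begin{table}[ht]
\centering
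\begin{tabular}{|l|c|c|c|}\hline
target $\backslash$ relation & rational & deterministic rational & automatic\\\hline
regular & undec. \cite{CL} & undec. \cite{LW} & undec. \cite{LW}\\\hline
finite shiftlag & undec. \cite{CL,LW} & \textbf{undec.} & \textbf{Tower-complete}\\\hline
finite shift & \textbf{undec.} & \textbf{Tower-complete} & \textbf{Tower-complete}\\\hline
\end{tabular}
\caption{New results are in bold. For the two lower entries of the last column, decidability was shown in~\cite{W}.}\label{tab}
\end{table}

\section{The upper bound}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}, in two parts. The first part decides whether $\Out$ can win from a given position with $k$ output blocks of uniformly bounded length (Lemma~\ref{lem:member}). The second part treats the initial phase of small delay as a finite game, which $\Out$ may leave at such positions (Lemma~\ref{lem:phase}).

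\begin{assumption}
The automaton $\cA$ defines $R\neq\emptyset$, and $\cB$ is a complete DFA for $T$ with initial state $p_0$. The target is $(\gamma,k)$-bounded for $\cA$, where without loss of generality $k\geq1$. The number $N$ bounds $\gamma$ and the sizes of $\cA$, $\cB$ and the alphabets.
\end{assumption}

From $\cA$ we obtain an NFA with $O(N)$ states for $\dom(R)\e$. The letter $d$ ranges over the reachable states of its subset automaton, which has initial state $d_0$. Let $L_d$ be the language accepted from $d$. Either $L_d\subseteq\Sigma^*\e$, or $L_d=\{\eps\}$, in which case we call $d$ \emph{ended}. We write $p\cdot w$ for the state of $\cB$ reached from $p$ on $w$, and $d\cdot w$ for the state reached from $d$ on $\pi_{\mathrm{in}}(w)$. A letter $a\in\Se$ is \emph{legal} at $d$ if $L_{d\cdot a}\ne\emptyset$.

\paragraph{Positions and values.}
A \emph{position} is a tuple $c=(p,d,q,u,v)$, where $p$ is a state of $\cB$, $q\in Q$, and the words $u\in\Se^*$ and $v\in\Gamma^*$ have been written but not yet read by $\cA$. Let $c_0=(p_0,d_0,q_0,\eps,\eps)$ and
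\[
c\cdot w=(p\cdot w,\ d\cdot w,\ q,\ u\,\pi_{\mathrm{in}}(w),\ v\,\pi_{\mathrm{out}}(w)).
\]
A strategy \emph{wins from $c$} if its play $w$ on every $z\in L_d$ is accepted by $\cB$ from $p$, and $(uz,v\,\pi_{\mathrm{out}}(w)\$)$ is accepted by $\cA$ from $q$.

Since $\cA$ is deterministic, letting it read the next letter of $u$ or $v$ does not change the set of winning strategies. We call this a \emph{reduction step}. A position is \emph{reduced} if no such step is possible, and then $u=\eps$ or $v=\eps$.

\begin{definition}[Value]
Let $\val_j(c)$ be the least $K$ such that some strategy wins from $c$ using at most $j$ output blocks and at most $K$ output letters in each play on $L_d$. It is $\infty$ if there is no such $K$. Put $W_j=\{c\mid\val_j(c)<\infty\}$. For $j\ge1$, let
\[
\out_j(c)=\min_{y\in\Gamma^*}\bigl(|y|+\val_{j-1}(c\cdot y)\bigr),
\]
and call $c$ \emph{$j$-ready} if $\out_j(c)<\infty$.
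\end{definition}

\begin{lemma}\label{lem:rec}
For $j\ge1$ we have $\val_j(c)=\sup_{z\in L_d}\min_{z'\sqsubseteq z}\out_j(c\cdot z')$.
\end{lemma}
\begin{proof}
Suppose the right-hand side is $K<\infty$. Then $\Out$ waits for the first prefix $z'$ with $\out_j(c\cdot z')\le K$, writes an optimal $y$, and continues optimally with $j-1$ blocks.

Conversely, let $\sigma$ witness $\val_j(c)=K$ and let $z\in L_d$. Let $z'$ be the first prefix of $z$ with $\sigma(z')\neq\eps$, or $z'=z$ if there is none, and put $y=\sigma(z')$. The remainder of $\sigma$ wins from $c\cdot z'y$ with at most $j-1$ blocks and $K-|y|$ letters. (If $z'=z$, the remaining play is empty.)
\end{proof}

In particular, $j$-ready positions belong to $W_j$. If $c\in W_j$ is not $j$-ready, then a witnessing strategy starts with empty output. In that case $d$ is not ended, and $c\cdot a\in W_j$ for all legal $a$.

\paragraph{Automata for the values.}
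When input is pending, we have to know how the value grows, because $\In$ can make the pending word arbitrarily long. When output is pending, it is enough to know whether the value is finite.

\begin{proposition}\label{prop:aut}
For every $j\ge0$ there are
\begin{itemize}
\item a distance automaton $\cD_j$ over $\Se$, with sets of states $I_j(q)$ and $F_j(p,d)$, such that $\val_j(p,d,q,u,\eps)\approx\cost(I_j(q),u,F_j(p,d))$;
\item an NFA $\cN_j$ over $\Gamma$, with sets of states $J_j(p,d,q)$, that accepts $v$ from $J_j(p,d,q)$ iff $(p,d,q,\eps,v)\notin W_j$.
\end{itemize}
For fixed $j$, both have $\exp_j(N^{O(1)})$ states.
\end{proposition}

\begin{proof}
\emph{Level $0$.} Here $\Out$ writes nothing, and values are $0$ or $\infty$. Let $\cD_0$ be a DFA with $O(N)$ states and zero weights that simulates $\cA$ with output tape $\$$. Let $I_0(q)$ consist of the state that starts the simulation in $q$. A state $s$ is in $F_0(p,d)$ if every word of $L_d$ is accepted both by $\cD_0$ from $s$ and by $\cB$ from $p$.

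The NFA $\cN_0$ reads $v$ and guesses a word $z$ on $\eps$-transitions. It verifies $z\in L_d$ by guessing a run of the domain NFA from a state in $d$. At the same time it simulates $\cB$ on $z$ from $p$, and $\cA$ on $(z,v\$)$ from $q$, and it accepts if one of the two rejects. Polynomially many states suffice.

Now let $j\ge1$. Let $\mu(v)$ be the Boolean transition matrix of $v$ in $\cN_{j-1}$, after removal of $\eps$-transitions. The position $(p,d,q,\eps,v)$ is $j$-ready iff, for some $y$, the matrix $\mu(v)\mu(y)$ connects no state of $J_{j-1}(p\cdot y,d,q)$ to a final state. For an arbitrary Boolean matrix $M$ of this dimension, call $(p,d,q,M)$ \emph{ready} if the same holds with $M$ in place of $\mu(v)$.

\smallskip
\emph{Step 1: one output block.} We construct a distance automaton $\cG_j$ with sets $I'(q)$ and $F'(p,d)$ such that
\begin{equation}\label{eq:G}
\out_j(p,d,q,u,\eps)\approx\cost(I'(q),u,F'(p,d)).
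\end{equation}
Given a block $y$, run $\cA$ from $q$ on $(u,y)$ until one of the words is exhausted, reaching a state $q'$. There are two cases.
\begin{itemize}
\item[(a)] All of $y$ has been read, and a suffix $u'$ of $u$ remains. The position is now $(p\cdot y,d,q',u',\eps)$.
\item[(b)] All of $u$ and a prefix $y'$ of $y$ have been read. Minimizing over the rest of $y$ gives the total $|y'|+\out_j(p\cdot y',d,q',\eps,\eps)$.
\end{itemize}
The last term in (b) takes only finitely many values. Up to $\approx$, we may therefore replace it by $0$ whenever it is finite.

Accordingly, $\cG_j$ has states $(p,p',q')$, which simulate $\cA$ and keep $p'=p\cdot y'$ for the guessed output $y'$. If $q'\in\Qi$, it reads $a$ with weight $0$ and moves to $(p,p',\delta(q',a))$. If $q'\in\Qo$, it has an $\eps$-transition of weight $1$ to $(p,p'\cdot b,\delta(q',b))$ for each $b\in\Gamma$.

From $(p,p',q')$ it may also jump, by an $\eps$-transition of weight $0$, to $(p,p',s)$ with $s\in I_{j-1}(q')$. From there it simulates $\cD_{j-1}$ in the last component. The set $I'(q)$ consists of $(p,p,q)$ for all $p$. The set $F'(p,d)$ consists of
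\begin{itemize}
\item the states $(p,p',s)$ with $s\in F_{j-1}(p',d)$, for case (a), and
\item the states $(p,p',q')$ such that $(p',d,q',\eps,\eps)$ is $j$-ready, for case (b).
\end{itemize}
The induction hypothesis gives \eqref{eq:G}. We then remove the $\eps$-transitions.

\smallskip
\emph{Step 2: waiting for input.} Call a set $S$ of states of $\cG_j$ \emph{good for $(p,d)$} if
\begin{equation}\label{eq:good}
\sup_{z\in L_d}\ \min_{z'\sqsubseteq z}\ \cost(S,z',F'(p\cdot z',d\cdot z'))<\infty .
\end{equation}
We claim that
\begin{equation}\label{eq:minmax}
\val_j(p,d,q,u,\eps)\ \approx\ \min_{S\text{ good for }(p,d)}\ \max_{s\in S}\ \cost(I'(q),u,\{s\}).
\end{equation}
By Lemma~\ref{lem:rec} and \eqref{eq:G}, the left-hand side is $\approx$-equivalent to
\[
h=\sup_{z\in L_d}\min_{z'\sqsubseteq z}\cost(I'(q),uz',F'(p\cdot z',d\cdot z')).
\]
If $h\le K$, then the set of states reachable from $I'(q)$ on $u$ with weight at most $K$ is good. So the right-hand side of \eqref{eq:minmax} is at most $K$. Conversely, $h$ exceeds that right-hand side by at most the largest finite value in \eqref{eq:good}, which is a constant. This proves the claim.

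The states of $\cD_j$ are the sets of states of $\cG_j$. There is an $a$-transition from $S$ to $S'$ if every state of $S'$ has an incoming $a$-transition from $S$. Its weight is $0$ if these can all be chosen of weight $0$, and $1$ otherwise. Let $I_j(q)$ consist of the subsets of $I'(q)$, and $F_j(p,d)$ of the sets good for $(p,d)$.

Tracing back a run of $\cD_j$ that ends in $S$ gives a run of $\cG_j$ of no larger weight to each $s\in S$. Conversely, one run to each $s\in S$ can be bundled into a run of $\cD_j$ whose weight is at most the sum of their weights. So $\cD_j$ computes the right-hand side of \eqref{eq:minmax} up to a constant factor.

\smallskip
\emph{Step 3: pending output.} Consider the following graph on the positions $(p,d,q,\eps,v)$.
\begin{itemize}
\item If $q\in\Qo$ and $v=bv'$, there is an edge to $(p,d,\delta(q,b),\eps,v')$.
\item If $q\in\Qi$ and the position is not $j$-ready, there is an edge to $(p\cdot a,d\cdot a,\delta(q,a),\eps,v)$ for each legal $a$.
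\end{itemize}
A vertex is \emph{bad} if $v=\eps$ and it is not in $W_j$, or if $d$ is ended and it is not $j$-ready. We claim that
\begin{equation}\label{eq:bad}
\text{a vertex is outside $W_j$ iff a bad vertex is reachable from it.}
\end{equation}
By the remark after Lemma~\ref{lem:rec}, edges lead from $W_j$ into $W_j$, and bad vertices are outside $W_j$. Now suppose that no bad vertex is reachable. Then $\Out$ stays silent and follows the edges until she meets a vertex that is $j$-ready or has $v=\eps$. This happens at the latest when the input has ended. That vertex is in $W_j$, and she switches to a strategy witnessing this. Only finitely many vertices are reachable, so her output is uniformly bounded. This proves \eqref{eq:bad}.

The NFA $\cN_j$ guesses a path to a bad vertex, together with the matrix of the unread part of $v$. Its states are the tuples $(p,d,q,M)$ and the matrices $M$. Its transitions are
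\[
\begin{array}{ll}
(p,d,q,\mu(b)M)\xrightarrow{\,b\,}(p,d,\delta(q,b),M)&\text{if }q\in\Qo,\\[2pt]
(p,d,q,M)\xrightarrow{\,\eps\,}(p\cdot a,d\cdot a,\delta(q,a),M)&\text{if $q\in\Qi$, $a$ is legal, and $(p,d,q,M)$ is not ready},\\[2pt]
(p,d,q,M)\xrightarrow{\,\eps\,}M&\text{if $d$ is ended and $(p,d,q,M)$ is not ready},\\[2pt]
\mu(b)M\xrightarrow{\,b\,}M.&
\end{array}
\]
Let $J_j(p,d,q)$ consist of all $(p,d,q,M)$. The final states are the identity matrix $\mathrm{Id}$ and the tuples $(p,d,q,\mathrm{Id})$ with $(p,d,q,\eps,\eps)\notin W_j$. On an accepting run every guessed matrix is correct, so \eqref{eq:bad} shows that $\cN_j$ is as required.

Finally, the numbers of states satisfy
\begin{equation}\label{eq:size}
|\cG_j|\le N^3+N^2|\cD_{j-1}|,\qquad |\cD_j|=2^{|\cG_j|},\qquad |\cN_j|\le 2^{O(N)+|\cN_{j-1}|^2}.
\end{equation}
This gives the stated bounds.
\end{proof}

The only part of this construction that is not plainly effective is the test for goodness.

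\begin{lemma}\label{lem:good}
Given $\cG_j$ and the sets $F'(p,d)$, whether $S$ is good for $(p,d)$ can be decided in space $(2^N|\cG_j|)^{O(1)}$. It can also be decided in time $2^{O(N+|\cG_j|^2)}$.
\end{lemma}
\begin{proof}
Let $C$ be the set of all pairs $(p',d')$, so $|C|=2^{O(N)}$. We \emph{encode} an input word by annotating each letter with the pair reached before it, starting from $(p,d)$.

Define a distance automaton $\cP$ over $C\times\Se$. Its states are the triples $(s,p',d')$, where $s$ is a state of $\cG_j$ or a new state $\top$. Its initial states are those in $S\times\{(p,d)\}$. Call $(s,p',d')$ \emph{done} if $s=\top$ or $s\in F'(p',d')$. The final states are the done states with $d'$ ended.

The letter $(p',d',a)$ can only be read in states $(s,p',d')$. It leads to the pair $(p'\cdot a,d'\cdot a)$, while the first component follows a transition of $\cG_j$ with its weight. From a done state, the first component may instead become $\top$ with weight $0$.

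Then $\cP$ accepts only encodings of words $z\in L_d$, and its cost on such a word is the minimum in \eqref{eq:good}. Hence $S$ is good iff $\cP$ accepts all these encodings and is limited. The first condition is a reachability question in a subset automaton with at most $|C|\,2^{|\cG_j|+1}$ states, and can be checked within either bound.

For limitedness, Theorem~\ref{thm:limited}(1) gives the space bound. For the time bound, view the matrices of $\cP$ as block matrices indexed by $C\times C$. A letter matrix has at most one block with an entry other than $\infty$, and product and stabilization preserve this property. So the closure in Theorem~\ref{thm:limited}(2) has at most $|C|^2\,4^{(|\cG_j|+1)^2}$ elements, and we compute it.
\end{proof}

\begin{lemma}\label{lem:member}
For a reduced position with at most $\gamma+1$ pending letters, membership in $W_k$ is decidable in exponential time if $k=1$, and in space $\exp_{k-1}(N^{O(1)})$ for fixed $k\ge2$. For arbitrary $k$ it is decidable in time $\exp_{O(k)}(N)$.
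\end{lemma}
\begin{proof}
We use two kinds of tests at a level $j\le k$.
\begin{itemize}
\item Readiness is tested in space polynomial in $N+|\cN_{j-1}|$, by guessing $y$ letter by letter while storing $p\cdot y$ and $M\mu(y)$, and applying Savitch's theorem.
\item By \eqref{eq:minmax}, $(p,d,q,u,\eps)\in W_j$ iff the set of all states of $\cG_j$ reachable from $I'(q)$ on $u$ is good for $(p,d)$. Here we use that supersets of good sets are good. Lemma~\ref{lem:good} decides this.
\end{itemize}
With these tests we construct $\cD_j$ and $\cN_j$ for $j<k$, and then $\cG_k$, together with their distinguished sets. We do \emph{not} construct $\cD_k$ or $\cN_k$.

A position with $v=\eps$ is handled by the second test. A position with $u=\eps$ is handled by \eqref{eq:bad}: only exponentially many vertices are reachable, and the two tests determine the edges and the bad vertices.

For $k\ge2$, all stored objects have size $\exp_{k-1}(N^{O(1)})$, and we use the space bound of Lemma~\ref{lem:good}. For $k=1$, the automata $\cD_0$, $\cN_0$ and $\cG_1$ have polynomially many states and exponentially many distinguished sets, and we use the time bound. The last assertion follows from \eqref{eq:size}.
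\end{proof}

\paragraph{The phase of small delay.}
From now on $c\cdot w$ denotes the position after all possible reduction steps. The delay of $w$ is then the number of pending letters of $c_0\cdot w$. Call a reduced position \emph{small} if it has at most $\gamma+1$ pending letters.

Let $X$ be the greatest set of small positions with the following property. For each $c\in X$ there is a $y\in\Gamma^*$ such that $c\cdot y'$ is small for all $y'\sqsubseteq y$, and
\begin{itemize}
\item[(i)] $c\cdot y\in W_k$, or
\item[(ii)] the component $d$ of $c$ is not ended, and $c\cdot ya\in X$ for every legal $a$.
\end{itemize}

We also need the standard fact that regular safety objectives can be met with finite memory.

\begin{lemma}\label{lem:memory}
Let $H$ be regular. If all plays of some strategy on $\dom(R)\e$ lie in $H$, then the same holds for some transducer.
\end{lemma}

\begin{lemma}\label{lem:phase}
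$R$ has a $T$-controlled uniformizer iff $c_0\in X$.
\end{lemma}
\begin{proof}
Let $U$ be a uniformizer. Consider the prefixes $w$ of its plays on $\dom(R)\e$ that are empty or end with an input letter, and all of whose proper prefixes have delay at most $\gamma$. We show that the set of the positions $c_0\cdot w$ has the property defining $X$. These positions are small. Let $y_0$ be the output of $U$ directly after $w$.

Suppose that $wy$ has delay $\gamma+1$ for some $y\sqsubseteq y_0$, and take the shortest such $y$. Since $T$ is $(\gamma,k)$-bounded, every play of $U$ on $\dom(R)\e$ that extends $wy$ has at most $k$ output blocks after $wy$. Their lengths are bounded because $U$ is finite. Hence $c_0\cdot wy\in W_k$, and (i) holds. If there is no such $y$, take $y=y_0$. Then (i) holds if the input has ended, and (ii) holds otherwise. Thus $c_0\in X$.

Conversely, let $c_0\in X$. Let $K$ be the largest finite value of $\val_k$ on a small position. Player $\Out$ writes the words $y$ provided by the definition of $X$ until (i) applies, which happens at the latest when the input has ended. She then plays optimally.

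All her plays on $\dom(R)\e$ lie in the following set $H_K$. It consists of the words $w_1w_2\in T$ with $\llbracket w_1w_2\rrbracket\in R$ such that all prefixes of $w_1$ have delay at most $\gamma+1$ and $|\pi_{\mathrm{out}}(w_2)|\le K$. This set is effectively regular: an NFA stores the current position along $w_1$, then guesses $\pi_{\mathrm{out}}(w_2)$ and completes the simulation of $\cA$. Lemma~\ref{lem:memory} yields a uniformizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
There are $2^{N^{O(1)}}$ small positions. We determine by Lemma~\ref{lem:member} which of them lie in $W_k$. Then we compute $X$ by fixed-point iteration in exponential time and apply Lemma~\ref{lem:phase}. If $c_0\in X$, a uniformizer is found by enumerating numbers $K$ and transducers until the regular set of plays on $\dom(R)\e$ is contained in $H_K$.
\end{proof}

\section{The lower bound}\label{sec:lower}

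We now show that every exponential in the algorithm is needed.

\begin{proposition}\label{prop:lower}
Fix a deterministic Turing machine $\mathcal M$ that halts on all inputs. For each $m\ge0$ there is a target $T_{m+1}$, whose words have at most $m+1$ output blocks and which has a DFA with $O(m+1)$ states, with the following property.

Given $m$, a word $\xi$, and $n\geq|\xi|+2$ such that $\mathcal M$ uses at most $\exp_m(n)$ cells on $\xi$, one can construct in time $(2^mn)^{2^{O(m)}}$ a synchronous automaton whose relation has a $T_{m+1}$-controlled uniformizer iff $\mathcal M$ accepts $\xi$.
\end{proposition}

The idea is as follows. Player $\In$ writes the computation of $\mathcal M$, giving each tape cell an address. If he makes a mistake, $\Out$ points to two cells with inconsistent contents and claims that their addresses are equal. Then $\In$ names a bit at which he says the addresses differ. With one output block, $\Out$ points to a cell that contradicts him. This leaves a claim of equality between two addresses that are exponentially shorter.

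\paragraph{Cells and tables.}
Let $N_j=\exp_j(n)$. Configurations of $\mathcal M$ are words of length $N_m$ over a fixed alphabet $\Lambda$. Each letter of the successor configuration is obtained by a fixed function $\Delta$ from the letter at the same place and its two neighbors, with blanks beyond the ends.

The \emph{labels of level $j$} are two bits $0_j,1_j$ if $j<m$, and the letters of $\Lambda$ if $j=m$. The alphabet $\Sigma_0$ consists of all labels, the brackets $\langle_0,\dots,\langle_m$, and a letter $*$. For $j\le m$ we define:
\begin{itemize}
\item A \emph{$0$-address} is a word $*^i$ with $0\le i<n$. Its value is $i$.
\item A \emph{$j$-cell} is a word $\langle_j\,\alpha\,\lambda$, where $\alpha$ is a $j$-address and $\lambda$ is a label of level $j$.
\item A \emph{$j$-row} is a sequence of $j$-cells whose addresses have the values $0,1,\dots,N_j-1$, in this order.
\item For $j<m$, a \emph{$(j+1)$-address} is a $j$-row. Its value is the binary number spelled by the labels of its $j$-cells, most significant bit first.
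\end{itemize}
The \emph{table} $t$ is the sequence of $m$-rows whose labels spell the configurations of $\mathcal M$ on $\xi$, from the initial to the halting one. We call the table and the cells \emph{genuine} words.

\emph{Loose} addresses, cells and rows are defined in the same way, with one exception. For $j\ge1$, a loose $j$-row is any sequence of loose $j$-cells in which the first address spells only zeros, and the last address is the only one that spells only ones. A \emph{loose table} is a sequence of loose $m$-rows. Its first row must spell the initial configuration, padded with any number of blanks, and its last row must be the only one containing a halting state.

Loose tables, loose $j$-cells, and their prefixes are recognized by DFAs with $2^{O(m)}n^{O(1)}$ states. Such a DFA needs a constant number of bits per level, counters for level $0$, and a counter for $\xi$.

Let $z$ be a prefix of a loose table or of a loose cell. A pair $(F,B)$ of loose $j$-cells occurring in this order in $z$ is \emph{suspicious} if one of the following holds.
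\begin{itemize}
\item $j<m$, the cells $F$ and $B$ belong to the addresses of two consecutive $(j+1)$-cells of one row, and the label of $B$ is not the label of $F$ plus the carry, modulo $2$. The carry is $1$ iff all $j$-cells after $F$ in its row have label $1_j$. The second $(j+1)$-cell may be unfinished.
\item $j=m$, the cells $F$ and $B$ belong to consecutive $m$-rows, and the label of $B$ is not the one that $\Delta$ assigns to the labels of $F$ and its neighbors.
\end{itemize}

\begin{lemma}\label{lem:error}
\leavevmode
\begin{enumerate}
\item In a prefix of a genuine word, the two cells of a suspicious pair have different addresses.
\item Let $z$ be a prefix of $t$, and let $e$ be a letter such that $ze$ is a prefix of a loose table but not of $t$. Then $ze$ contains a suspicious pair $(F,B)$ of genuine cells with equal addresses such that $B$ is a suffix of $ze$. The same holds for $j$-cells and loose $j$-cells in place of $t$ and loose tables.
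\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because genuine words obey the rule for binary increment and the rule $\Delta$.

For the second, note that a genuine address spells only ones iff its value is maximal. So after $z$, the loose and the genuine syntax agree on where addresses, rows and the table end. They can differ only in which label is permitted next. Hence $e$ is the label of a cell $B$ with a genuine address.

Both syntaxes impose the same conditions on the labels of the first $m$-row, and on the labels spelling the first address of a row. If the whole word is a cell, neither restricts its label or the labels spelling its address. In every other case, the row of $B$ has a predecessor, namely the previous $m$-row or the address of the previous cell. Let $F$ be the cell of that predecessor with the same address as $B$. The only genuine label for $B$ is the one prescribed by $\Delta$ or by the increment rule. As $e$ is a different label, $(F,B)$ is suspicious.
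\end{proof}

\paragraph{The target.}
Let $\Sigma=\Sigma_0\cup\{!\}$ and $\Gamma=\{\circ,\bullet,\checkmark\}$. A synchronization is \emph{faithful} if the occurrences of $!$ are exactly those input letters that directly follow an output letter. Here $\e$ counts as an input letter. So in a faithful play, $\In$ acknowledges each output block made before $\e$, and nothing else.

The target $T_{m+1}$ consists of the synchronizations $w$ such that
\begin{itemize}
\item $w$ has at most $m+1$ output blocks, none of which ends with $\circ$, and
\item if $\checkmark$ occurs in $w$, then $w$ is not faithful.
\end{itemize}
It does not depend on $n$ or $\xi$.

\paragraph{The relation.}
Given $(x,y)$, write $x=z_1\,!\,z_2\,!\cdots!\,z_r$ with $z_i\in\Sigma_0^*$. We call $z_i$ the segment of \emph{round} $i$. Let $f_1<f_2<\cdots$ be the positions of $\bullet$ in $y$. We regard them as \emph{marks} on the positions of $x$.

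For $0\le s<r$ we define by induction when $(x,y)$ has a \emph{dialogue of length $s$}. Such a dialogue consists of pairs $(F_i,B_i)$ of loose cells of $x$, of level $\ell_i\ge1$, for $1\le i\le s$. The dialogue of length $0$ always exists.

Given the dialogue of length $s$, the \emph{expected words} of round $s+1$ are the loose tables if $s=0$, and the loose $(\ell_s-1)$-cells otherwise. Let $z\sqsubseteq z_{s+1}$ be a prefix of an expected word. An \emph{objection to $z$} is a pair $(F,B)$ of loose cells of the same level such that $B$ is a suffix of $z$ and one of the following holds.
\begin{itemize}
\item[(O1)] $(F,B)$ is suspicious in $z$.
\item[(O2)] $s\ge1$ and $B=z$. Moreover, either $F$ lies in the address of $F_s$ and its label differs from that of $B$, or $F$ lies in the address of $B_s$ and its label equals that of $B$.
\end{itemize}
The dialogue extends to length $s+1<r$ by the pair $(F,B)$ if this pair is an objection to $z_{s+1}$ of level at least $1$ and $F$ starts at $f_{s+1}$. Dialogues are unique, and $m\ge\ell_1>\dots>\ell_s\ge1$.

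The relation $R$ contains $(x,y)$ if $\checkmark$ occurs in $y$, or if for some $s$ the dialogue of length $s$ exists and one of the following holds.
\begin{itemize}
\item[(R1)] $z_{s+1}$ is not a prefix of an expected word, or it is the last segment and is not an expected word.
\item[(R2)] $s=0$ and $z_1$ contains the accepting state of $\mathcal M$.
\item[(R3)] Some prefix of $z_{s+1}$ has an objection $(F,B)$ of level $0$ such that $F$ starts at $f_{s+1}$, $B$ starts at $f_{s+2}$, and the two addresses are equal.
\end{itemize}
Because of $\checkmark$, the domain of $R$ is $\Sigma^*$.

Membership in $R$ is a disjunction over the at most $2^m$ sequences of levels. Each case is a Boolean combination of $O(m+1)$ conditions, each concerning the syntax of one segment or one objection. Every such condition is checked by a synchronous automaton with $2^{O(m)}n^{O(1)}$ states. It runs the DFA for the loose syntax, counts marks and letters $!$ up to $m+2$, and stores a constant number of labels and flags. For (R3) it also stores one $0$-address. Addresses of higher level are never compared. The product automaton has the size claimed in Proposition~\ref{prop:lower}, and the next two lemmas complete its proof.

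\begin{lemma}
If $\mathcal M$ accepts $\xi$, then $R$ has a $T_{m+1}$-controlled uniformizer.
\end{lemma}
\begin{proof}
Player $\Out$ maintains the following invariant at the start of round $s+1$. She has written $s$ blocks, and the dialogue of length $s$ exists. If $s\ge1$, her output ends at position $f_s$, and $F_s$ and $B_s$ are genuine cells with equal addresses. In particular $s\le m$.

She watches the current segment $z$ and waits for the first of the following events.
\begin{enumerate}
\item $\In$ writes $!$. The play is not faithful, and she writes $\checkmark$.
\item $\In$ writes $\e$. Then $z$ is a proper prefix of a genuine expected word, or $z=t$. So (R1) or (R2) holds.
\item $z$ ceases to be a prefix of an expected word. Then (R1) holds.
\item $z$ remains a prefix of an expected word, but ceases to be a prefix of a genuine one. Lemma~\ref{lem:error}(2) provides an objection of type (O1).
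\item $s\geq 1$ and $z$ becomes a genuine $(\ell_s-1)$-cell $B$, with address $\alpha$ and label $\lambda$. The addresses of $F_s$ and $B_s$ each contain a cell with address $\alpha$, and these two cells have the same label $\lambda'$. She takes for $F$ the first of them if $\lambda'\ne\lambda$, and the second if $\lambda'=\lambda$. This is an objection of type (O2).
\end{enumerate}
After events 1--3 she remains silent forever. In events 4 and 5 she has an objection $(F,B)$ that consists of genuine cells with equal addresses. The cell $F$ starts after all earlier marks.

If its level is $0$, she writes one block from $\circ^*{\bullet}\,{\circ^*}\bullet$ that marks the starts of $F$ and $B$, and then remains silent. Now (R3) holds.

If its level is at least $1$, then $s+1\le m$. She writes a block from $\circ^*\bullet$ that marks the start of $F$. If the next input letter is $!$, the invariant holds for the next round. Otherwise the play is not faithful, so she writes $\checkmark$ as block number $s+2\le m+1$ and then remains silent.

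Every play lies in $T_{m+1}$ and describes a pair of $R$. Until she falls silent, there are at most $m+1$ segments, each at most one letter longer than a genuine word. Only finitely many such histories exist, so her strategy is a transducer.
\end{proof}

\begin{lemma}
If $\mathcal M$ rejects $\xi$, then $R$ has no $T_{m+1}$-controlled uniformizer.
\end{lemma}
\begin{proof}
We describe how $\In$ defeats an arbitrary strategy. In round $s+1$ he chooses a word $g_{s+1}$ and writes it letter by letter. Whenever $\Out$ writes a block, he answers $!$ and starts the next round. If he completes $g_{s+1}$ and she stays silent, he writes $\e$. He also writes $\e$ if she produces an $(m+2)$-th block. Thus the input is finite.

He chooses $g_1=t$. Let $s\ge1$, and suppose that the marks written so far give a dialogue of length $s$ in which $F_s$ and $B_s$ are genuine cells with different addresses. Then there is an $(\ell_s-1)$-address $\alpha$ at which the address of $F_s$ has some label $\lambda$ and the address of $B_s$ has the other label. He chooses $g_{s+1}=\langle_{\ell_s-1}\,\alpha\,\lambda$. In all other situations he chooses $g_{s+1}=\eps$.

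Suppose that the resulting play is in $T_{m+1}$, and let $(x,y)$ be its pair. The play is faithful, so it contains no $\checkmark$, and every block ends with $\bullet$. Hence $f_1,\dots,f_s$ are already fixed when round $s+1$ starts.

We show by induction on $s$ that if $(x,y)$ has a dialogue of length $s$, then $g_{s+1}$ is a genuine expected word, and every objection to a prefix of $z_{s+1}$ consists of genuine cells with different addresses. The first assertion is clear for $s=0$. For $s\ge1$ it follows from the induction hypothesis, applied to $(F_s,B_s)$, and the choice of $g_{s+1}$. For objections of type (O1), the second assertion is Lemma~\ref{lem:error}(1). For type (O2) we have $B=g_{s+1}$. By the choice of $\lambda$, neither of the two cells with address $\alpha$ meets the condition on labels, so $F$ has a different address.

Consequently (R3) fails. Condition (R1) fails because $z_{s+1}\sqsubseteq g_{s+1}$, with equality for the last segment. Condition (R2) fails because $\mathcal M$ rejects. Thus $(x,y)\notin R$.
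\end{proof}

The lowest level is covered by a direct simulation of alternating machines.

\begin{proposition}\label{prop:exptime}
The problem is \ExpT-hard for synchronous automata and targets of rank $0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA$ be synchronous, and let $T$ have rank at most $k$ and a DFA with $N$ states. Delay is bounded by lag, so $T$ is $(N,k)$-bounded for $\cA$ by Lemma~\ref{lem:rank}. Theorem~\ref{thm:upper} gives the upper bounds for fixed $k$. Taking $k=N$ gives membership in \Tower.

Membership in \Tower\ persists if source and target are given by arbitrary NFAs with finite shiftlag, because the translations are elementary. For the target this is determinization. For a source with $N$ states, apply Lemma~\ref{lem:rank}(2). A nondeterministic synchronous automaton simulates the part of lag at most $N$ with a buffer. For the rest, it guesses the $O(N)$ states at the boundaries of blocks, and checks the input blocks and the output blocks independently. We then determinize it.

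For $k\le1$ the lower bound is Proposition~\ref{prop:exptime}. For $k\ge2$, apply Proposition~\ref{prop:lower} with $m=k-1$, with a machine $\mathcal M$ for a $(k-1)$-\ExpS-complete problem, and with $n$ polynomial in $|\xi|$. The reduction takes polynomial time, and the target $T_k$ is fixed. Finally, a problem in \Tower\ is decided in space $\exp_{e(|\xi|)}(1)$ with $e$ elementary. Taking $m=e(|\xi|)$ and $n=|\xi|+2$ gives an elementary reduction, whose targets have finite shift.
\end{proof}

\section{Conclusion}

The non-elementary cost of Winter's theorem is inherent, and the rank of the target determines the exact level of the problem. The same upper bounds hold for deterministic rational relations when lag is measured relative to the automaton. For general rational relations, a single output block in front of unread input already causes undecidability.

Our methods do not cover finite-valued relations with targets of finite shiftlag. They also leave open deterministic rational relations with the synchronous target $(\Sigma\Gamma)^*(\Sigma^*+\Gamma^*)$, where a final output block defeats the proof of Theorem~\ref{thm:undec}(2).

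\appendix

\section{Details of Section~\ref{sec:sync}}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
(1) Figueira and Libkin~\cite{FL} proved the following, which is also recalled in~\cite{W}. If a regular $T$ has shiftlag less than $n$, then there is a $\gamma$ such that every word of $T$ consists of a word of lag at most $\gamma$ followed by a word from $(\Se^*+\Gamma^*)^n$. The second factor has at most $\lceil n/2\rceil$ output blocks. Conversely, if $T$ has rank $k$ with bound $\gamma$, then each word has at most $2k$ shifts at which the absolute balance exceeds $\gamma$. So the shiftlag is finite.

(2) Let $w=w_1w_2\in T$, where $w_1$ is the longest prefix of lag at most $N$, and suppose $w_2\neq\eps$. Then $w_1$ has balance $\pm N$, say $N$. Fix an accepting run, and consider the first prefixes of balance $0,1,\dots,N$. Two of them lead to the same state, so the run on $w_1$ contains a loop of non-zero balance.

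Pumping this loop gives words $w_1'w_2\in T$ in which $w_1'$ has arbitrarily large lag. By the definition of rank, $w_2$ has at most $k$ output blocks. If it had more than $N$, two of them would start in the same state. Pumping between them as well would give arbitrarily many blocks after an arbitrarily large lag, contradicting finite rank.
\end{proof}

\section{Details of Section~\ref{sec:unif}}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $\Sigma$ and $\Gamma$ be copies of one alphabet, and let $g,h$ be non-erasing morphisms on it. Post's correspondence problem asks for a \emph{solution}, that is, a non-empty word $x$ with $g(x)=h(x)$. This problem is undecidable.

(1) Let
\[
R=\{(ax,y)\mid a\in\Sigma,\ y\ne\eps,\text{ and }(x\ne y\text{ or }g(x)=h(y))\}.
\]
Inequality and $\{(x,y)\mid g(x)=h(y)\}$ are rational, so $R$ is rational. Its domain is $\Sigma^+$. If $y_0$ is a solution, then the transducer that writes $y_0$ after the first letter, and nothing else, is a uniformizer.

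Conversely, let a uniformizer write $y_0$ after the first letter $a$. With or without endmarkers, the target forces $y_0$ to be the entire output on every input $ax$ with $x\neq\eps$. Hence $y_0\ne\eps$, and the input $ay_0$ shows that $g(y_0)=h(y_0)$.

(2) Let $R$ consist of $(\eps,\eps)$ and all pairs $(x,y)$ of non-empty words that end with the same letter and satisfy $g(x)\ne h(y)$. A deterministic two-tape automaton compares $g(x)$ with $h(y)$ by always advancing the tape whose image is shorter and storing the bounded overhang. Once the comparison is decided, it finishes both tapes and compares their last letters. The domain is $\Sigma^*$, since $y$ can be a large power of the last letter of $x$.

A uniformizer for the target $(\Sigma\Gamma)^*\e$ writes exactly one letter after each letter of $\Sigma$, and nothing else. The input may end at any time, so this letter must be a copy of the input letter. Thus the only candidate is the identity, and it is a uniformizer iff there is no solution.
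\end{proof}

\section{Details of Sections~\ref{sec:upper} and~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Let $\sigma$ be the strategy, and form the product of a DFA for $H$ with the DFA for $\dom(R)\e$. Call a product state \emph{visited} if it is reached by a prefix $w$ of a play of $\sigma$ on $\dom(R)\e$, where $w$ is empty or ends with an input letter. For each visited state fix one such $w$.

The transducer keeps track of the product state, and in a visited state it writes what $\sigma$ writes after $w$. If the input has ended, this output leads to acceptance by the DFA for $H$. Otherwise, this output followed by any legal letter leads to a visited state again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exptime}]
Acceptance by an alternating machine in a given polynomial space $n$ is \ExpT-hard~\cite{CKS}. We may assume that all computations halt and that each non-halting configuration has two successors, indexed by a bit. Configurations are words in $\Lambda^n$. Let $\Sigma$ and $\Gamma$ be copies of $\Lambda\cup\{0,1\}$.

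The relation $R$ contains $(x,y)$ if $|y|\le|x|$ and, for every $i\le|y|$, the $i$-th letter of $y$ is a bit if $i\equiv1\pmod{n+1}$ and equals the $i$-th letter of $x$ otherwise. Its domain is $\Sigma^*$, and it has a synchronous automaton of polynomial size.

All words of the target lie in $\Sigma^{\le n}\e+\Sigma^n(\Sigma\Gamma)^+\e$, so the target has rank $0$. Cut input and output into pieces of length $n+1$, writing
\[
x=\beta_0'\kappa_0\,\beta_1'\kappa_1\cdots,\qquad y=\beta_1\hat\kappa_0\,\beta_2\hat\kappa_1\cdots,
\]
where the $\beta_i$ and $\beta_i'$ are single letters. After the first input piece, $\beta_i\hat\kappa_{i-1}$ is interleaved letter by letter with $\beta_i'\kappa_i$, beginning with $\beta_i$.

The target contains all words of this shape, except those in which the following holds for some $l\ge0$:
\begin{itemize}
\item $\kappa_0$ is the initial configuration, and $\kappa_l$ is a rejecting configuration;
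\item for $1\le i\le l$, the word $\kappa_i$ is the successor of $\hat\kappa_{i-1}$ with index $\beta_i$ if $\kappa_{i-1}$ is existential, and with index $\beta_i'$ if $\kappa_{i-1}$ is universal.
\end{itemize}
The successor relation is local on the interleaved words, so a DFA of polynomial size recognizes the target.

The relation forces $\hat\kappa_i=\kappa_i$. If the machine accepts, $\Out$ stores the last configuration, copies it, and chooses $\beta_i$ by a positional winning strategy of the existential player. This is a uniformizer. If the machine rejects, $\In$ follows a winning strategy of the universal player, writes the correct successors, and ends the input after a rejecting configuration. Then the play is not in the target, or its pair is not in $R$.
\end{proof}

\end{document}
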